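\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cin}{\mathcal{C}_{\mathrm{in}}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pf}{P_{\mathrm{fail}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\eps}{\varepsilon}

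\title{Robust Gray Codes of Near-Optimal Rate from a Circular Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust Gray code encodes consecutive integers by binary strings that differ in one bit, and lets one estimate an integer from a noisy copy of its encoding. Con, Fathollahi, Gabrys, Wootters and Yaakobi, and independently Guruswami and Wang, built efficient codes of this kind at every rate below the capacity of the binary symmetric channel.

We give a simpler proof of the theorem of Con et al. We write the digits of $0,1,2,\ldots$ around a circular buffer, protect each digit by an ordinary error-correcting code, and append a unary clock and a parity bit. The error-correcting code is used as a black box and need not be linear.
\end{abstract}

\section{Introduction}

A map $\G:\{0,\ldots,N-1\}\to\zo^d$ is a \emph{robust Gray code} if it meets two requirements.
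\begin{itemize}
\item The strings $\G(j)$ and $\G(j+1)$ always differ in exactly one coordinate.
\item Suppose that $\G(j)$ is sent over the binary symmetric channel $\mathrm{BSC}_p$, which adds a noise vector $\eta\sim\Ber(p)^d$. Then a decoder that sees $\G(j)\oplus\eta$ finds an integer $\jh$ that is likely to be near $j$.
\end{itemize}
The \emph{rate} of $\G$ is $(\log N)/d$, where $\log$ is to base $2$.

Lolck and Pagh~\cite{LP24} introduced these codes for use in differentially private histograms. They turned an error-correcting code of rate $R$ into a robust Gray code of rate about $R/4$, and Fathollahi and Wootters~\cite{FW24} improved this to $R/2$. The loss has a simple cause. A codeword that is changed into another one bit by bit is unreadable halfway through, so these constructions keep spare copies of it. Con, Fathollahi, Gabrys, Wootters and Yaakobi~\cite{CFGWY} showed that the loss can be made arbitrarily small. We give a short new proof of their main theorem.

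\begin{theorem}[Main theorem of \cite{CFGWY}]\label{thm:main}
Fix $p\in(0,1/2)$ and $0<\eps<R<1$. For every sufficiently large $d$ there is a length $n'=\Theta(\log d)$ with the following property. Let $\Cin$ be a binary linear code of length $n'$ and dimension $k'=Rn'$, taken from a family whose failure probability on the $\mathrm{BSC}_p$ tends to $0$ as $n'\to\infty$. Then there are an injective Gray code $\G:\{0,\ldots,N-1\}\to\zo^d$ and a decoder $\Dec_\G$ such that:
\begin{enumerate}
\item $\G$ has rate $R-\eps$, that is, $N=\lceil 2^{(R-\eps)d}\rceil$.
\item For all $j$ and all $t\ge0$, the estimate $\jh=\Dec_\G(\G(j)\oplus\eta)$ satisfies
\[
\Pr_{\eta\sim\Ber(p)^d}\big[|j-\jh|\ge t\big]\le\exp(-\Omega(t))+\exp\big(-\Omega(d/\log d)\big).
\]
\item Encoding and decoding both take time $\tilde O(d^2)$.
\end{enumerate}
The implied constants may depend on $p,\eps,R$, and $\tilde O$ suppresses powers of $\log d$.
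\end{theorem}

\begin{remark}[Comparison with the original statement]
The encoding time in \cite{CFGWY} is $\tilde O(d^3)$. Also, the constant we obtain in $\exp(-\Omega(t))$ depends only on $p$.
\end{remark}

Let $H_2$ be the binary entropy function. Linear codes with vanishing failure probability exist at every rate below the capacity $1-H_2(p)$ \cite{Eli55}. Taking a rational $R$ between the desired rate and the capacity gives the following.

\begin{corollary}[\cite{CFGWY,GW24}]\label{cor:cap}
At every fixed positive rate below $1-H_2(p)$, and for all large $d$, there is a Gray code of length $d$ that satisfies items 2 and 3 of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Related Work}

\paragraph{Earlier proofs.}
Both earlier constructions that approach capacity list the words of a linear code in reflected Gray order, so that each is obtained from the previous one by adding a row of the generator matrix. Their decoders must then undo a partly added row.

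For this purpose, Con et al.~\cite{CFGWY} store the index of the row and place markers between the blocks of a concatenated code. Their decoder estimates how far the addition has gone and erases the blocks near that point, with one routine for the middle of the word and another for its ends. A further routine counts the steps that precede a given codeword.

The independent proof of Guruswami and Wang~\cite{GW24} is the simplest earlier one that we know. It gives Corollary~\ref{cor:cap} with second term $\exp(-\Omega(d))$ and in linear time. They build a banded generator matrix whose rows have equal weight, and they store the row index together with a backup of the bits being changed. This record is kept in two copies and read by the decoder of \cite{FW24}, so one robust Gray code is nested in another. The addition is then rolled back, with an analysis in three cases.

Our decoder has nothing to undo, because the block being changed is one that it does not need. The proof therefore uses no reflected Gray code, row index, backup, nested Gray code, erasure decoding or counting of steps.

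\paragraph{Ideas that we borrow.}
Locating $j$ coarsely and then choosing the nearest codeword in a short interval is the strategy of \cite{LP24,GW24}. Cutting the message into a constant number of separately protected pieces also appears in \cite{GW24}. Our clock is the classical Johnson counter, and the marker bits of \cite{LP24,FW24,CFGWY} evolve in the same way. Interleaving a walk with flips of fresh coordinates is an old device for circuit codes~\cite{Sin66}.

Our digit sequence is a variant of Champernowne's~\cite{Cha33}. Lemma~\ref{lem:window} is, up to the order of the digits, the result of \'Alvarez, Becher, Ferrari and Yuhjtman~\cite{ABFY16} that the ordered necklace is perfect. Strings of codewords in which a noisy window reveals its own position are known as robust positioning sequences~\cite{BK16}. Finding the head of a circular buffer from a break in its sequence numbers is engineering folklore (see, e.g., \cite{AVR}). The code in Section~\ref{sec:params} is Forney's~\cite{For66}. Our contribution is to combine these tools into a robust Gray code.

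\subsection{Technical Overview}

\paragraph{The buffer.}
Write $0,1,2,\ldots$ on a tape, using $m$ large digits for each number, and label each digit by its place in its number. Any $m$ consecutive digits determine their position on the tape, even if they straddle two numbers. We encode each labelled digit as a block of $b$ bits and copy the tape, one bit at a time, around a buffer with room for $m+2$ blocks. At most one block is half overwritten at any time. The labels reveal two adjacent blocks of which it is one. The decoder discards both, and the other $m$ blocks give the time up to $O(b)$.

\paragraph{The clock and the parity bit.}
A write may leave the buffer unchanged, so nearby times may look alike. We therefore alternate the writes with the ticks of a clock, which flips $2b$ further bits in cyclic order. Over $O(b)$ steps, Hamming distance is now proportional to elapsed time, and this gives the exponential tail. Finally, a parity bit flips whenever nothing else does. The total length is $(m+4)b+1$, so we keep about an $m/(m+4)$ fraction of the rate.

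Section~\ref{sec:defs} gives the construction and Section~\ref{sec:dec} the decoder. Section~\ref{sec:analysis} analyzes them for an arbitrary base code, and Section~\ref{sec:params} deduces Theorem~\ref{thm:main}.

\section{Definitions and Construction}\label{sec:defs}

\subsection{Notation and standard facts}

We write $\Delta$ for Hamming distance, $\circ$ for concatenation of strings, and $x[y]$ for bit $y$ of $x$. Indices start at $0$, and $a\bmod M$ lies in $\{0,\ldots,M-1\}$. The \emph{failure probability} $\Pf(\cC)$ of a code $\cC$ with decoder $\Dec_\cC$ is the maximum, over messages $s$, of $\Pr[\Dec_\cC(\cC(s)\oplus\eta)\ne s]$ on the $\mathrm{BSC}_p$.

The proof of Theorem~\ref{thm:main} uses three textbook facts. The second is needed only for $t$ below a constant.

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
If $X$ is a sum of $n$ independent $\zo$-valued random variables and $\alpha>0$, then $\Pr[X\ge\mathbb{E}X+\alpha n]\le\exp(-2\alpha^2n)$.
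\end{fact}

\begin{fact}[Harris \cite{Har60}]\label{fact:harris}
Let $\eta\sim\Ber(p)^d$. Let $A_1,\ldots,A_k$ be \emph{increasing} events, meaning that they remain true when a $0$ of $\eta$ is changed to a $1$. Then the probability that none of them occurs is at least $\prod_i(1-\Pr[A_i])$.
\end{fact}

\begin{fact}[Reed--Solomon codes; see \cite{Rot06}]\label{fact:rs}
For $1\le k\le n<q$, a Reed--Solomon code of length $n$ and dimension $k$ over $\mathbb{F}_q$ can be encoded, and decoded from up to $\lfloor(n-k)/2\rfloor$ errors, with $O(n^2)$ field operations.
\end{fact}

\subsection{The base code and the tape}

Fix an integer $m\ge3$ and a power of two $Q\ge2$. A \emph{symbol} is a pair in $\mathbb{Z}_m\times\{0,\ldots,Q-1\}$, whose entries we call its \emph{label} and its \emph{digit}. The \emph{base code} is any injective map $\cC$ from symbols to $\zo^b$, with a decoder $\Dec_\cC$ that always returns some symbol.

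\begin{definition}[The tape]
For $v=im+r$ with $i\ge0$ and $0\le r<m$, let
\[
s_v=\big(r,\ \lfloor i/Q^r\rfloor\bmod Q\big).
\]
Thus $s_v$ carries digit number $r$ of $i$ in base $Q$. The \emph{tape} is the infinite binary string
\[
T=\cC(s_0)\circ\cC(s_1)\circ\cC(s_2)\circ\cdots.
\]
\end{definition}

\begin{lemma}\label{lem:window}
If $0\le v<mQ^m$, then $v$ can be computed from $s_v,\ldots,s_{v+m-1}$ as follows. Let $r$ be the label of the first symbol, and let $\delta_\ell$ be the digit of the symbol with label $\ell$. Then $v=im+r$, where
\begin{equation}\label{eq:window}
i=\sum_{\ell=r}^{m-1}\delta_\ell Q^\ell+\bigg(\Big(\sum_{\ell=0}^{r-1}\delta_\ell Q^\ell-1\Big)\bmod Q^r\bigg).
\end{equation}
\end{lemma}
\begin{proof}
Write $v=im+r$, so that $i<Q^m$. The digits with labels $\ell\ge r$ belong to $i$, so the first sum is $i-(i\bmod Q^r)$. The others belong to $i+1$, so the second sum is congruent to $i+1$ modulo $Q^r$.
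\end{proof}

\subsection{The buffer and the clock}

\begin{definition}[The buffer]
For $\tau\ge0$, define $\W(\tau)\in\zo^{(m+2)b}$ by
\[
\W(\tau)\big[y\bmod(m+2)b\big]=T[y]\qquad\text{for }\tau\le y<\tau+(m+2)b.
\]
We cut $\W(\tau)$ into $m+2$ consecutive \emph{slots} of $b$ bits, numbered modulo $m+2$.
\end{definition}

\begin{observation}\label{obs:buffer}
The strings $\W(\tau)$ and $\W(\tau+1)$ differ in at most one bit. If $u=\lfloor\tau/b\rfloor$, then slot $v$ of $\W(\tau)$ holds $\cC(s_v)$ for $v=u+1,\ldots,u+m+1$.
\end{observation}
\begin{proof}
Only position $\tau\bmod(m+2)b$ is rewritten. For the listed values of $v$, the block $\cC(s_v)$ occupies the tape positions $[vb,(v+1)b)$, and these lie in $[\tau,\tau+(m+2)b)$.
\end{proof}

\begin{definition}[The clock]
Let $\cU(0)=0^{2b}$, and obtain $\cU(\tau+1)$ from $\cU(\tau)$ by flipping bit $\tau\bmod 2b$.
\end{definition}

The clock has period $4b$. Any $2b$ consecutive ticks flip distinct bits, so
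\begin{equation}\label{eq:clock}
\Delta(\cU(\tau),\cU(\tau'))=|\tau-\tau'|\qquad\text{whenever }|\tau-\tau'|\le2b.
\end{equation}

\subsection{The final code}

\begin{definition}[The code $\G$]\label{def:G}
Let $N\le Q^m$. For $0\le j<N$, put
\[
\G(j)=\W(\lfloor j/2\rfloor)\circ\cU(\lceil j/2\rceil)\circ\pi_j\ \in\ \zo^{(m+4)b+1},
\]
where the bit $\pi_j$ makes the Hamming weight of $\G(j)$ congruent to $j$ modulo $2$.
\end{definition}

\begin{lemma}\label{lem:gray}
$\G$ is a Gray code, and $\Delta(\G(j),\G(j'))\ge|j-j'|/3$ whenever $|j-j'|\le4b$.
\end{lemma}
\begin{proof}
When $j$ increases by one, only one of $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ increases, so at most one bit other than $\pi_j$ changes. Hence $\Delta(\G(j),\G(j+1))\le2$. This distance is odd by the choice of the parity bits, so it equals $1$. If $2\le|j-j'|\le4b$, then by \eqref{eq:clock} the clocks alone differ in at least $\lfloor|j-j'|/2\rfloor\ge|j-j'|/3$ bits.
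\end{proof}

\section{Decoding Algorithm}\label{sec:dec}

The first three steps of the decoder read only the buffer and produce an interval of at most $4b$ candidates. The last step chooses among them.

\begin{algo}[$\Dec_\G$]\label{alg:dec}
The input is a string $x\in\zo^{(m+4)b+1}$.
\begin{enumerate}
\item For each $a\in\mathbb{Z}_{m+2}$, apply $\Dec_\cC$ to slot $a$ of $x$ to get a symbol $z_a$. Let $r_a\in\mathbb{Z}_m$ be its label.
\item Find the first $a$ with $r_{a+1}\ne r_a+1$, and discard $z_a$ and $z_{a+1}$.
\item Apply the rule of Lemma~\ref{lem:window} to $z_{a+2},\ldots,z_{a+m+1}$ to get an integer $v$. Let $J$ be the set of integers in $[2b(v-2),\,2bv)\cap[0,N)$.
\item Output the $\jh\in J$ that minimizes $\Delta(x,\G(\jh))$, taking the smallest in case of a tie.
\end{enumerate}
If the labels in Step 3 are not consecutive in $\mathbb{Z}_m$, or if $J$ is empty, output $0$.
\end{algo}

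Step 2 always finds an $a$. Otherwise one trip around the buffer would give $m+2\equiv0\pmod m$, which is false for $m\ge3$.

\begin{example}
Take $m=3$ and, for readability, $Q=10$. The numbers $199$ and $200$ give the symbols $s_{597},\ldots,s_{602}$. When $\lfloor\tau/b\rfloor=598$, the slots encode the following symbols.
\[
\begin{array}{c||c|c|c|c|c}
\text{slot}&0&1&2&3&4\\ \hline
\text{symbol}&s_{600}=(0,0)&s_{601}=(1,0)&s_{602}=(2,2)&\text{being overwritten}&s_{599}=(2,1)
\end{array}
\]
No label in slot $3$ fits both of its neighbors. If the decoder discards slots $3$ and $4$, it finds $v=600$. If it discards slots $2$ and $3$, then \eqref{eq:window} gives $i=100+((0-1)\bmod100)=199$, and $v=599$.
\end{example}

\section{Analysis}\label{sec:analysis}

\subsection{Running time}

\begin{proposition}\label{prop:time}
For fixed $m$, each of $\G$ and $\Dec_\G$ can be computed with $O(1)$ calls to $\cC$ and $\Dec_\cC$ and $\tilde O(b)$ additional time.
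\end{proposition}
\begin{proof}
Since $Q\le2^b$, all integers involved have $O(b)$ bits. We only add and subtract them, and multiply or divide them by powers of two or by numbers of size $O(b)$. Each such operation takes time $\tilde O(b)$.

To compute $\G(j)$, we need the blocks $\cC(s_u),\ldots,\cC(s_{u+m+2})$ with $u=\lfloor j/2b\rfloor$, the residue $\lceil j/2\rceil\bmod4b$, and a parity. Steps 1--3 of the decoder make $m+2$ calls to $\Dec_\cC$ and evaluate \eqref{eq:window} once. The candidates in Step 4 involve at most $m+4$ blocks of the tape, which we encode once. We then walk through $J$, flipping one bit and updating the distance to $x$ at each step.
\end{proof}

\subsection{Failure probability}

\begin{theorem}\label{thm:blackbox}
For each $p\in(0,1/2)$ there is a $c>0$, depending only on $p$, such that the following holds for every base code $\cC$. The Gray code $\G$ of Definition~\ref{def:G} is injective, and for all $j$ and all $t\ge0$, the output $\jh$ of Algorithm~\ref{alg:dec} on $x=\G(j)\oplus\eta$ satisfies
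\[
\Pr\big[|j-\jh|\ge t\big]\le e^{-ct}+(m+1)\Pf(\cC).
\]
\end{theorem}

Fix $j$ and let $u=\lfloor j/2b\rfloor$. Let $E$ be the event that Step 1 returns $z_v=s_v$ for all $v=u+1,\ldots,u+m+1$. By Observation~\ref{obs:buffer} and a union bound, $E$ fails with probability at most $(m+1)\Pf(\cC)$. We assume nothing about the remaining symbol $z_u$.

\begin{claim}\label{clm:coarse}
If $E$ holds, then $j\in J$.
\end{claim}
\begin{proof}
The labels of $z_{u+1},\ldots,z_{u+m+1}$ are consecutive, so Step 2 picks $a\equiv u-1$ or $a\equiv u\pmod{m+2}$. Step 3 therefore reads $s_v,\ldots,s_{v+m-1}$ for some $v\in\{u+1,u+2\}$. As $v<N+2\le mQ^m$, Lemma~\ref{lem:window} returns this $v$. Finally, $2b(v-2)\le2bu\le j<2b(u+1)\le2bv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
For injectivity, run Steps 1--3 on a noiseless codeword, with an exact left inverse of $\cC$ in place of $\Dec_\cC$. By Claim~\ref{clm:coarse}, the interval $J$ contains every preimage of that codeword. By Lemma~\ref{lem:gray}, $\G$ is injective on $J$.

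For the tail bound we may assume $t>0$. For each $j'\in\{0,\ldots,N-1\}$ with $0<|j-j'|<4b$, let $A_{j'}$ be the event that $\Delta(x,\G(j'))\le\Delta(x,\G(j))$. Equivalently, $\eta$ flips at least half of the coordinates on which $\G(j)$ and $\G(j')$ differ. Lemma~\ref{lem:gray} and Fact~\ref{fact:hoeffding} give
\[
\Pr[A_{j'}]\le\lambda^{|j-j'|},\qquad\text{where }\lambda=\exp\big(-(1-2p)^2/6\big)<1.
\]
Let $f(t)$ be the probability that some $A_{j'}$ with $|j-j'|\ge t$ occurs. If $E$ holds and $\jh\ne j$, then both $j$ and $\jh$ lie in $J$ and Step 4 chose $\jh$, so $A_{\jh}$ occurs. Hence
\[
\Pr\big[|j-\jh|\ge t\big]\le f(t)+(m+1)\Pf(\cC).
\]
A union bound gives $f(t)\le2\lambda^t/(1-\lambda)$, which is at most $\lambda^{t/2}$ once $t$ exceeds some $t_0=t_0(p)>0$.

It remains to treat $t\le t_0$. The events $A_{j'}$ are increasing, so Fact~\ref{fact:harris} gives $f(t)\le\theta:=1-\prod_{h\ge1}(1-\lambda^h)^2$. Here $\theta<1$ because $\sum_h\lambda^h$ converges, and so $f(t)\le\theta^{t/t_0}$. We may thus define $c$ by $e^{-c}=\max\{\lambda^{1/2},\theta^{1/t_0}\}$.
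\end{proof}

\section{Choosing the Parameters}\label{sec:params}

All that is left is to supply an ordinary error-correcting code. We concatenate a Reed--Solomon code with $\Cin$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis $k'=Rn'$ can only hold for rational $R$. Let $n'$ be the least integer for which $k'=Rn'$ is an integer and $k'\ge\log d$. Then $n'=\Theta(\log d)$ and $d\le2^{k'}=O(d)$. For large $d$ we have $\Pf(\Cin)\le\eps/8$.

We may assume that $\Cin$ is decoded by exhaustive search, which subtracts from the received word the lexicographically first vector of least weight in its coset. This rule is maximum likelihood, so it minimizes the average failure probability. It also fails equally often on all messages, so it does not increase $\Pf(\Cin)$. It takes time $2^{k'}\mathrm{poly}(n')=\tilde O(d)$.

\emph{The code.} Set
\[
m=\lceil8/\eps\rceil,\quad n=\Big\lfloor\frac{d-1}{(m+4)n'}\Big\rfloor,\quad k=n-2\lfloor\eps n/4\rfloor,\quad b=nn',\quad Q=2^{kk'-\lceil\log m\rceil}.
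\]
Then $n=\Theta(d/\log d)$ and $n<2^{k'}$. A symbol fits into $kk'$ bits, which we read as $k$ elements of $\mathbb{F}_{2^{k'}}$. The base code $\cC$ encodes these by a Reed--Solomon code of length $n$, and then encodes each of the $n$ resulting field elements by $\Cin$. Its decoder decodes the $n$ inner words and then the Reed--Solomon word, and it returns a fixed symbol if this does not produce one. Let $\G$ be the code of Definition~\ref{def:G}, padded to length $d$ with $O(\log d)$ zeros that the decoder ignores.

\emph{Rate.} Both $k/n$ and $m/(m+4)$ are at least $1-\eps/2$. Hence, for large $d$,
\[
\log Q^m\ge(1-\eps/2)Rmb-O(1)\ge(1-\eps/2)^2Rd-O(\log d)\ge(R-\eps)d.
\]
So $N=\lceil2^{(R-\eps)d}\rceil$ satisfies the requirement $N\le Q^m$.

\emph{Robustness.} By Fact~\ref{fact:rs}, $\Dec_\cC$ fails only if more than $\eps n/4$ inner words are decoded wrongly. These errors are independent and each has probability at most $\eps/8$. Fact~\ref{fact:hoeffding} gives
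\[
\Pf(\cC)\le\exp(-\eps^2n/32)=\exp(-\Omega(d/\log d)).
\]
Since $m$ is constant, Theorem~\ref{thm:blackbox} yields item 2 and injectivity.

\emph{Running time.} An irreducible polynomial defining $\mathbb{F}_{2^{k'}}$ can be found by trial division in time $\tilde O(d^2)$. A call to $\cC$ or $\Dec_\cC$ costs $O(n^2)$ field operations and $n$ inner encodings or decodings, which is $\tilde O(d^2)$ time in all. Proposition~\ref{prop:time} yields item 3.
\end{proof}

\begin{remark}[Other base codes]
The factor $\log d$ in item 2 and the quadratic running time come only from the base code. If $\cC$ is instead a linear-time code with $\Pf(\cC)=\exp(-\Omega(b))$, such as the one from which Guruswami and Wang start, then Theorem~\ref{thm:blackbox} and Proposition~\ref{prop:time} give their bound $\exp(-\Omega(t))+\exp(-\Omega(d))$ in time $\tilde O(d)$.
\end{remark}

\end{document}
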